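\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Construction of the Hypergraph Diffusion Process\\
and Its Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Louis, Tang and Zhang~\cite{CLTZ} obtain a non-linear hypergraph
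Laplacian from a diffusion process. Their main theorem says that the process
exists and determines the operator, that the Rayleigh quotient equals the
discrepancy ratio, and that the second procedural minimizer is an eigenvector
while the third need not be. Earlier rigorous constructions of the process
either determine its derivatives of all orders combinatorially, or invoke the
theory of maximal monotone operators.

We give a short, self-contained proof of the whole theorem. The diffusion rules
are linear complementarity conditions, so one implicit time step of length $h$
is a non-negative least squares problem. Cramer's rule expresses its solution
as a power series in $h$, and replacing $h^k$ by $t^k/k!$ turns this series
into an exact diffusion. This conversion adapts an idea from the theory of
complementarity systems. For the third minimizer, we give an example with only
one non-singleton edge.
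\end{abstract}

\section{Introduction}

The Laplacian of a graph generates a diffusion in which measure moves along
each edge from the denser endpoint to the other. Building on work of
Louis~\cite{Lou15}, Chan, Louis, Tang and Zhang~\cite{CLTZ} extend this to
hypergraphs by letting each hyperedge send measure from its densest vertices to
its least dense ones. They define the Laplacian as the negative velocity of the
process. Its basic properties form their main theorem
(Theorem~3.2 of~\cite{CLTZ}, which contains their Theorem~4.1).

The difficulty comes from ties. When several vertices of an edge have the
maximum density, the rules do not say how they share the outflow. Most ways of
sharing it destroy the tie at once and cannot be continued. Since edges
overlap, the choices for different edges also interact.

Our proof avoids any case analysis of ties. It starts from an observation about
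a graph Laplacian $L$. An implicit Euler step of small length $h$ and the exact
diffusion at time $t$ are
\[
(I+hL)^{-1}f=\sum_{k\ge0}(-L)^kf\,h^k
\qquad\text{and}\qquad
e^{-tL}f=\sum_{k\ge0}(-L)^kf\,\frac{t^k}{k!}.
\]
The substitution $h^k\mapsto t^k/k!$ takes the first series to the second. It
also preserves the sign of a power series just to the right of zero. We write
the hypergraph rules as sign conditions on linear forms, and so the same
substitution solves the hypergraph problem.

\subsection{Related Work}

\noindent\textbf{Combinatorial Constructions.}
In~\cite{CLTZ}, the velocity is computed by a recursion of densest subset
problems, whose analysis uses a linear program and a flow argument. Chan, Tang,
Wu and Zhang~\cite{CTWZ} observe that this does not formally establish that the
process exists. They prove existence for a short time, also for directed
hypergraphs, by determining the derivatives of all orders and contracting the
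vertices on which all of them agree.

\medskip\noindent\textbf{Monotone Operators.}
The simplest earlier proof that we know regards the Laplacian as the
subdifferential of a convex potential; see Yoshida~\cite{Yos17} and Li and
Milenkovic~\cite{LM18} for this view and its spectral theory. Ikeda, Miyauchi,
Takai and Yoshida~\cite{IMTY} deduce global existence and uniqueness from the
theory of maximal monotone operators~\cite{Kom67,Bre73}. Ameranis, Chen,
DePavia, Orecchia and Tani~\cite{ACDOT} use the same theory to identify the
velocity through the subgradient of least norm.

On that route, the work lies in the general existence theorem. Its proof builds
approximate trajectories, shows that they converge, shows that the limit
satisfies the differential inclusion almost everywhere, and then recovers the
right derivative at every time. The present proof needs none of these four
steps, and no subdifferential calculus. It writes down an exact local solution,
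which is moreover analytic. In exchange, it relies on the rules having finitely
many linear pieces, whereas the general theory covers arbitrary convex
potentials.

\medskip\noindent\textbf{Ideas We Borrow.}
Heemels, Schumacher and Weiland~\cite{HSW99} construct local solutions of
linear complementarity systems by solving a complementarity problem in rational
functions and inverting the Laplace transform; see also~\cite{CHS02}.
Lemma~\ref{lem:local} is a power series form of their method. Flow variables on
the ordered pairs of a hyperedge appear in~\cite{FSY21}, and quadratic flow
problems for hypergraph resolvents appear in~\cite{Yos26}. The monotonicity
arguments in Section~\ref{sec:global} are classical~\cite{Bre73}, and the idea
of testing a minimizer along the diffusion is from~\cite{CLTZ}. What is new
here, to our knowledge, is the complementarity form of the diffusion rules, the
resulting elementary proof, and Example~\ref{ex:third}. No result of the works
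cited above is used in the proof.

\section{Notation}

Let $H=(V,E,w)$ be a finite hypergraph with $|V|\ge2$. As in~\cite{CLTZ}, an
edge is any non-empty subset of $V$, and each vertex has weight
$w_v:=\sum_{e\ni v}w_e>0$. Edges of weight zero play no role, so we assume
$w_e>0$. Let $\W$ be the diagonal matrix of vertex weights.

\medskip\noindent\textbf{Weighted Space.}
We work with densities $f\in\R^V$. Inner products, norms and orthogonality of
densities refer to $\ip fg:=\sum_v w_vf_vg_v$. We write
\[
\Delta_e(f):=\max_{u,v\in e}(f_u-f_v),\qquad
\Q(f):=\frac12\sum_{e\in E}w_e\Delta_e(f)^2,\qquad
\D_w(f):=\frac{2\Q(f)}{\|f\|^2}\quad(f\ne0),
\]
and call $\D_w$ the \emph{discrepancy ratio}. The sets $S_e(f)$ and $I_e(f)$
consist of the vertices of $e$ at which $f$ is largest and smallest,
respectively.

\medskip\noindent\textbf{Normalized and Measure Spaces.}
A density $f$ corresponds to the measure $\varphi=\W f$ and to the normalized
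vector $x=\W^{1/2}f$. The latter correspondence is an isometry onto $\R^V$ with
the Euclidean inner product, and we put $\Dc(x):=\D_w(f)$. A possibly non-linear
operator $\Lo_w$ on densities corresponds to $\Lo:=\W\Lo_w\W^{-1}$ on measures
and to $\Lc:=\W^{1/2}\Lo_w\W^{-1/2}$ on normalized vectors.

\medskip\noindent\textbf{Derivatives.}
Following~\cite{CLTZ}, time derivatives are right derivatives. We use the
calculus fact that a continuous function on an interval is non-increasing if
its right derivative is everywhere non-positive.

\section{Overview of Results}

\subsection{Laplacian and Diffusion Process}

An \emph{arc} is a triple $(e,u,v)$ with $e\in E$ and $u,v\in e$, where $u=v$
is allowed. Let $\Ac$ be the set of arcs. A \emph{flow} is a vector
$y\in\R^{\Ac}$, in which $y_{euv}$ is the rate at which $e$ moves measure from
$u$ to $v$. The total rate in an edge, and the rate at which a vertex loses
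density, are
\[
c_e(y):=\sum_{u,v\in e}y_{euv}
\qquad\text{and}\qquad
(\B y)_u:=\frac1{w_u}\sum_{e\ni u}\sum_{v\in e}(y_{euv}-y_{evu}).
\]
Thus, for every $f\in\R^V$,
\begin{equation}\label{eq:B}
\ip{\B y}{f}=\sum_{(e,u,v)\in\Ac}y_{euv}(f_u-f_v).
\end{equation}

\begin{definition}[Diffusion Process]
A flow $y$ is \emph{admissible at $f$} if $y\ge0$ and it obeys the two rules
of~\cite{CLTZ}:
\begin{itemize}
\item[\textsf{(R1)}] $y_{euv}>0$ only if $u\in S_e(f)$ and $v\in I_e(f)$, that
is, only if $f_u-f_v=\Delta_e(f)$.
\item[\textsf{(R2)}] $c_e(y)=w_e\Delta_e(f)$ for every edge $e$.
\end{itemize}
A \emph{diffusion process} is a continuous curve $F:[0,T)\to\R^V$, with
$0<T\le\infty$, such that for every $t$ we have $F'(t)=-\B y$ for some flow $y$
admissible at $F(t)$.
\end{definition}

\begin{definition}[Procedural Minimizers]
Put $x_1:=\W^{1/2}\one$. For $2\le k\le|V|$, let $x_k$ be any minimizer of
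$\Dc$ among the non-zero vectors orthogonal to $x_1,\dots,x_{k-1}$, and put
$\gamma_k:=\Dc(x_k)$.
\end{definition}

These minimizers exist by compactness of the unit sphere. We prove the
following theorem of~\cite{CLTZ}, with existence and uniqueness for all time
made explicit.

\begin{theorem}[Diffusion Process and Laplacian]\label{th:main}
In every edge-weighted hypergraph, exactly one diffusion process on
$[0,\infty)$ starts from each initial vector. These processes induce a unique
normalized Laplacian $\Lc$ with the following properties.
\begin{enumerate}
\item For $x\ne0$, the Rayleigh quotient $x^{\mathsf T}\Lc x/x^{\mathsf T}x$
equals $\Dc(x)$. In particular, $\Lc$ has no negative eigenvalue.
\item In the measure space, every diffusion process satisfies
$\frac{d\varphi}{dt}=-\Lo\varphi$ at all times, where
$\Lo=\W^{1/2}\Lc\W^{-1/2}$.
\item Every second procedural minimizer satisfies $\Lc x_2=\gamma_2x_2$.
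\end{enumerate}
On the other hand, there is a hypergraph in which, for every choice of
procedural minimizers, $x_3$ is not an eigenvector of $\Pi\Lc$. Here $\Pi$ is
the orthogonal projection onto $\{x_1,x_2\}^\perp$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:lap} constructs the process and proves statements 1--3.
Appendix~\ref{app:ex} proves the final assertion. We do not revisit the Cheeger
inequalities or the approximation algorithms of~\cite{CLTZ}.

\section{Constructing the Diffusion Process and the Laplacian}\label{sec:lap}

\subsection{Diffusion Rules as Complementarity Conditions}

Define the \emph{slack} of an arc by
\[
z_{euv}(f,y):=\frac{c_e(y)}{w_e}-(f_u-f_v).
\]
This is a linear function of the pair $(f,y)$.

\begin{lemma}[Complementarity]\label{lem:comp}
A flow $y$ is admissible at $f$ if and only if, for every arc $j$, the numbers
$y_j$ and $z_j(f,y)$ are non-negative and at least one of them is zero.
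\end{lemma}

\begin{proof}
If $y$ is admissible, then $z_{euv}=\Delta_e(f)-(f_u-f_v)\ge0$ by
\textsf{(R2)}, and this vanishes when $y_{euv}>0$ by \textsf{(R1)}.

Conversely, non-negative slacks give $c_e(y)/w_e\ge\Delta_e(f)\ge0$. If $e$
carries no flow, both rules follow for $e$. Otherwise, each arc with
$y_{euv}>0$ has $c_e(y)/w_e=f_u-f_v\le\Delta_e(f)$. Equality must hold, which
again gives both rules.
\end{proof}

\begin{lemma}[Energy Inequality]\label{lem:energy}
If $y$ is admissible at $g$, then $\ip{\B y}{g}=2\Q(g)$, and for all $f$,
\begin{equation}\label{eq:energy}
\ip{\B y}{f-g}\le\Q(f)-\Q(g).
\end{equation}
If in addition $\tilde y$ is admissible at $f$, then
\begin{equation}\label{eq:mono}
\ip{\B\tilde y-\B y}{f-g}\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:B} and \textsf{(R2)},
\[
\ip{\B y}{f}\le\sum_{e}w_e\Delta_e(g)\Delta_e(f)\le\Q(g)+\Q(f).
\]
For $f=g$, both inequalities are equalities by \textsf{(R1)}. Subtracting this
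case gives \eqref{eq:energy}. Adding \eqref{eq:energy} to its counterpart for
$\tilde y$ gives \eqref{eq:mono}.
\end{proof}

\subsection{From One Implicit Step to an Exact Diffusion}

We first find a flow that is admissible at the \emph{end} of a step of
length~$h$.

\begin{lemma}[Implicit Step]\label{lem:step}
For every $f\in\R^V$ and $h>0$, there is a flow $y$ that is admissible at
$g:=f-h\B y$, with $\|g\|\le\|f\|$. It can be chosen so that, for some
$J\subseteq\Ac$, it is the only solution of the square linear system
\begin{equation}\label{eq:sys}
y_j=0\quad(j\notin J),\qquad z_j(f-h\B y,\,y)=0\quad(j\in J).
\end{equation}
\end{lemma}

\begin{proof}
Consider the quadratic function
\[
\Psi(y):=\sum_e\frac{c_e(y)^2}{w_e}+\frac1h\|f-h\B y\|^2,
\qquad\text{for which}\qquad
\frac{\partial\Psi}{\partial y_j}=2z_j(f-h\B y,\,y)
\]
by \eqref{eq:B}. On the orthant $y\ge0$, the first sum tends to infinity with
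$y$, so $\Psi$ attains a minimum there. Choose a minimizer $y$ whose support
$J$ is as small as possible. At $y$, all partial derivatives are non-negative,
and those indexed by $J$ vanish. Hence $y$ solves \eqref{eq:sys}, and it is
admissible at $g$ by Lemma~\ref{lem:comp}. Also, $\Psi(y)\le\Psi(0)$ gives
$\|g\|\le\|f\|$.

If \eqref{eq:sys} had another solution, it would have a whole line of solutions
through $y$. Along this line only the coordinates in $J$ vary, and their
partial derivatives vanish, so $\Psi$ is constant. Move from $y$ along the
line, in a direction in which some coordinate decreases, until a coordinate in
$J$ first reaches zero. This gives a minimizer with smaller support, a
contradiction.
\end{proof}

\begin{lemma}[Local Existence]\label{lem:local}
For every $f\in\R^V$, there are $\epsilon>0$ and analytic curves $F(t)$ and
$Y(t)$ such that $F(0)=f$, $F'=-\B Y$, and $Y(t)$ is admissible at $F(t)$ for
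$0\le t<\epsilon$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} with $h=1,\frac12,\frac13,\dots$. Some set $J$
occurs for an infinite set $N$ of these step lengths. For this $J$, the
coefficients of \eqref{eq:sys} are polynomials in $h$, and its determinant is
non-zero on $N$. By Cramer's rule, its solution is a vector $y(h)$ of rational
functions, which for $h\in N$ is the flow from Lemma~\ref{lem:step}. These
flows are bounded, by \textsf{(R2)} and $\|g\|\le\|f\|$. Therefore $y(h)$ has
no pole at $0$, and we have convergent expansions near $0$:
\[
y(h)=\sum_{k\ge0}y^{(k)}h^k,\qquad
g(h):=f-h\B y(h)=f-\sum_{k\ge0}\B y^{(k)}h^{k+1}.
\]

Replace each $h^k$ by $t^k/k!$. This gives the everywhere convergent series
\[
Y(t):=\sum_{k\ge0}y^{(k)}\frac{t^k}{k!},\qquad
F(t):=f-\sum_{k\ge0}\B y^{(k)}\frac{t^{k+1}}{(k+1)!},
\]
which satisfy $F(0)=f$ and $F'=-\B Y$. Since the slack is linear, the same
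substitution takes $z_j(g(h),y(h))$ to $z_j(F(t),Y(t))$.

Each of the series $y_j(h)$ and $z_j(g(h),y(h))$ is non-negative on $N$, which
accumulates at $0$. So it is either identically zero, or its first non-zero
coefficient is positive. The substitution preserves both alternatives. Hence
the finitely many functions $Y_j(t)$ and $z_j(F(t),Y(t))$ are all non-negative
on some interval $[0,\epsilon)$. Finally, \eqref{eq:sys} shows that $Y_j$
vanishes identically for $j\notin J$, and that $z_j(F,Y)$ vanishes identically
for $j\in J$. Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\subsection{The Diffusion Process Defines the Laplacian}\label{sec:global}

\begin{lemma}[Uniqueness and Global Existence]\label{lem:global}
Diffusion processes with the same initial vector agree wherever both are
defined. From each $f$, there is a diffusion process on $[0,\infty)$.
\end{lemma}

\begin{proof}
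For diffusion processes $F$ and $G$, inequality \eqref{eq:mono} gives
$\frac{d}{dt}\|F-G\|^2=2\ip{F'-G'}{F-G}\le0$. Thus $\|F-G\|$ is
non-increasing, which proves uniqueness.

The processes starting from $f$ therefore combine into one process $F$ on a
maximal interval $[0,T)$, and $T>0$ by Lemma~\ref{lem:local}. Comparing $F$
with its own time shift gives
\[
\|F(t+s)-F(t)\|\le\|F(s)-F(0)\|\qquad(s,t\ge0,\ s+t<T).
\]
So $F$ is uniformly continuous. If $T$ were finite, $F$ would have a limit at
$T$. Lemma~\ref{lem:local}, applied to this limit, would then extend $F$
beyond $T$.
\end{proof}

We now define
\[
\Lo_wf:=-F'(0),\qquad\text{where $F$ is the diffusion process with $F(0)=f$.}
\]
By uniqueness, we may use the curves $F$ and $Y$ of Lemma~\ref{lem:local} for
small $t$. Then $\Lo_wf=\B Y(0)$, and
\begin{equation}\label{eq:limits}
\B Y(t)\to\Lo_wf
\quad\text{and}\quad
\frac{f-F(t)}{t}\to\Lo_wf
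\qquad\text{as }t\downarrow0.
\end{equation}
The next lemma lets us evaluate $\Lo_w$ without solving for the process.

\begin{lemma}[Least Norm]\label{lem:least}
Among the vectors $\B y$ with $y$ admissible at $f$, the unique shortest one is
$\Lo_wf$.
\end{lemma}

\begin{proof}
The vector $p:=\Lo_wf=\B Y(0)$ is of this form. For any other such vector $q$,
inequality \eqref{eq:mono} gives $\ip{q-\B Y(t)}{f-F(t)}\ge0$. Dividing by $t$
and using \eqref{eq:limits} gives $\ip{q-p}{p}\ge0$. Hence
$\|q\|^2\ge\|p\|^2+\|q-p\|^2$.
\end{proof}

\begin{remark}[Agreement with the Densest Subset Procedure]
The procedure in~\cite{CLTZ} returns the velocity $-p=-\B y$ of an admissible
flow $y$ that obeys a further rule \textsf{(R3)}. That rule says that each edge
$e$ uses only the pairs in $S_e(f)\times I_e(f)$ that minimize $p_u-p_v$. By
\eqref{eq:B} and \textsf{(R2)}, every admissible $\tilde y$ then has
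$\ip{\B\tilde y}{p}\ge\ip pp$. So $p$ has least norm, and the two operators
are the same.
\end{remark}

\subsection{Spectral Properties}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:global} gives existence and uniqueness of the process. A time
shift of a diffusion process is again one, so $F'(t)=-\Lo_wF(t)$ for every $t$.
Multiplying by $\W$ gives statement~2. No other operator has this property,
because a process starts from every vector.

Since $Y(0)$ is admissible at $f$, Lemma~\ref{lem:energy} gives
$\ip{f}{\Lo_wf}=2\Q(f)$. This is statement~1.

For statement~3, put $f:=\W^{-1/2}x_2$ and $p:=\Lo_wf$, and run the process
from $f$. By \eqref{eq:B}, $\ip{\B Y(t)}{\one}=0$, so $F(t)$ remains orthogonal
to $\one$. Hence $2\Q(F(t))\ge\gamma_2\|F(t)\|^2$, with equality at $t=0$.
Together with \eqref{eq:energy}, this gives
\[
\ip{\B Y(t)}{f-F(t)}\le\Q(f)-\Q(F(t))
\le\frac{\gamma_2}{2}\ip{f+F(t)}{f-F(t)}.
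\]
Divide by $t$ and use \eqref{eq:limits} to get $\|p\|^2\le\gamma_2\ip fp$.
Statement~1 says that $\ip fp=\gamma_2\|f\|^2$. Therefore
\[
\|p-\gamma_2f\|^2=\|p\|^2-\gamma_2\ip fp\le0,
\]
and so $\Lc x_2=\gamma_2x_2$.

The final assertion is Example~\ref{ex:third}.
\end{proof}

\appendix
\section{Example}\label{app:ex}

We work in the weighted space. Singleton edges, which also occur in
Examples~B.1 and~B.2 of~\cite{CLTZ}, carry no flow and serve only to set the
vertex weights.

\begin{example}[The Third Minimizer Is Not an Eigenvector]\label{ex:third}
Let $V=\{a,b,c,d\}$. Take the edges $V$, $\{a\}$ and $\{b\}$ with weight $1$,
and the edge $\{d\}$ with weight $2$. For every choice of procedural minimizers
$\one,f_2,f_3$, the vector $f_3$ is not an eigenvector of $\Pi\Lo_w$, where
$\Pi$ is the orthogonal projection onto $\{\one,f_2\}^\perp$.
\end{example}

\begin{proof}
The vertex weights are $(2,2,1,3)$, and $\D_w(f)=\Delta^2/\|f\|^2$, where
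$\Delta:=\max f-\min f$.

\medskip\noindent\emph{Second minimizer.}
Let $0\ne f\perp\one$, and let $m$ be the midpoint of the range of $f$. Then
\[
\|f\|^2\le\|f-m\one\|^2\le8(\Delta/2)^2.
\]
Equality holds throughout exactly when $m=0$ and $f$ takes the values
$\pm\Delta/2$, necessarily on two sets of weight $4$. The only such partition
is $\{a,b\},\{c,d\}$. So $f_2$ is a multiple of $(1,1,-1,-1)$.

\medskip\noindent\emph{Third minimizer.}
The vectors orthogonal to $\one$ and $f_2$ are
$f=(\alpha,-\alpha,3\beta,-\beta)$. Exchanging $a$ with $b$ and multiplying by
a non-zero scalar both preserve $\D_w$ and commute with $\Pi$. They also
commute with $\Lo_w$, by Lemma~\ref{lem:least}; for a negative scalar, reverse
all arcs. We may thus assume $\alpha,\beta\ge0$ and $\Delta=12$. Now
\[
\Delta=\max\{2\alpha,\ \alpha+3\beta,\ 4\beta\},\qquad
\|f\|^2=4\alpha^2+12\beta^2.
\]
So $(\alpha,\beta)$ lies on the broken line through $(6,0)$, $(6,2)$, $(3,3)$
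and $(0,3)$. At these four points, the strictly convex function $\|f\|^2$
equals $144$, $192$, $144$ and $108$. Its unique maximum on the line is
therefore at $(6,2)$, and $f_3=(6,-6,6,-2)$.

\medskip\noindent\emph{The Laplacian at $f_3$.}
An admissible flow sends some rate $\theta\in[0,12]$ from $a$ to $b$, and rate
$12-\theta$ from $c$ to $b$. Then $\B y=(\theta/2,\,-6,\,12-\theta,\,0)$. Its
squared norm $\theta^2/2+72+(12-\theta)^2$ is least at $\theta=8$. By
Lemma~\ref{lem:least}, $\Lo_wf_3=(4,-6,4,0)$.

The projection $\Pi$ subtracts a vector that is constant on $\{a,b\}$ and on
$\{c,d\}$, so it preserves the pair of differences $(f_a-f_b,\ f_c-f_d)$. This
pair is $(12,8)$ for $f_3$ and $(10,4)$ for $\Pi\Lo_wf_3$. Hence
$\Pi\Lo_wf_3$ is not a multiple of $f_3$.
\end{proof}

\end{document}
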